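\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\title{Shapes of univalent functions in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the model space of a singular inner function contains one
univalent function, then it contains conformal mappings onto domains with
arbitrarily irregular boundaries. We also describe the inner functions whose
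model spaces contain conformal mappings onto bounded simply connected domains
of all topological types. It follows that every such domain is a small
deformation of a Nevanlinna domain, and that a Jordan Nevanlinna domain may
have boundary of positive area.
\end{abstract}

\maketitle

\section{Introduction}

By Beurling's theorem, the proper closed subspaces of the Hardy space $H^2$ in
the unit disc $\D$ that are invariant under the backward shift are the model
spaces
$$
K_\Theta=H^2\ominus\Theta H^2,
$$
where $\Theta$ is inner; see \cite{Nik}. Their univalent elements are of
interest in approximation theory. A bounded simply connected domain is a
\emph{Nevanlinna domain} if $\overline z$ agrees on its boundary, almost
everywhere in the sense of conformal mappings, with a quotient of two bounded
analytic functions. These domains are exactly the images of $\D$ under bounded
univalent functions from model spaces \cite{Fed,BF}. The polynomials
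$p(z)+\overline zq(z)$ fail to be dense in the continuous functions on a
Jordan curve precisely when the curve bounds a Nevanlinna domain \cite{CPF}.

For a finite positive singular measure $\mu$ on the unit circle $\T$, put
$$
S_\mu(z)=\exp\Big(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big).
$$
A closed set $E\subset\T$ is a \emph{Carleson set} if $\log\dist(\cdot,E)$ is
integrable with respect to the normalized Lebesgue measure $m$. Baranov, Belov,
Borichev and Fedorovskiy \cite{BBBF} (see also \cite{BelF}) proved that
$K_{S_\mu}$ contains a bounded univalent function if and only if $\mu(E)>0$
for some Carleson set $E$. They also asked for irregular Nevanlinna domains
generated by singular inner functions.

For Blaschke products, Mazalov constructed Jordan Nevanlinna domains with
nonrectifiable boundary \cite{Maz1} and with boundary of Hausdorff dimension
$\log_23$ \cite{Maz2}. The strongest results known to us are due to Belov,
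Borichev and Fedorovskiy \cite{BBF}. With suitable Blaschke products they
obtained accessible boundaries of every dimension in $[1,2]$, and a non-Jordan
domain with boundary of positive area. They also obtained boundaries of every
dimension in $[1,2]$ in the Paley--Wiener case, where $\mu$ is a single atom.
Thus, in these examples the inner function is either very special or is built
together with the domain. Here we fix the inner function and ask which domains
it produces.

Write $\mu=\mu_C+\mu_K$, where $\mu_C$ is concentrated on a countable union of
Carleson sets and $\mu_K$ vanishes on all Carleson sets. A set is
\emph{scattered} if each of its nonempty subsets has an isolated point;
scattered subsets of $\T$ are countable. The word ``smooth'' means $C^\infty$,
and $A^\infty$ is the Fr\'echet space of functions analytic in $\D$ and smooth
in $\cD$. Our first result strengthens both implications of the theorem
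of~\cite{BBBF}.

\begin{theorem}\label{main}
Let $S=S_\mu$ be a singular inner function. The following conditions are
equivalent.

$(i)$ The space $K_S$ contains a univalent function, bounded or not.

$(ii)$ We have $\mu(E)>0$ for some Carleson set $E$.

$(iii)$ For every $g\in A^\infty$ there are functions $g_k\to g$ in $A^\infty$
and automorphisms $\varphi_k$ of $\D$ such that $g_k\circ\varphi_k\in K_S+\C$.

$(iv)$ The space $K_S$ contains a conformal mapping onto a Jordan domain with
nonrectifiable boundary.

$(v)$ For every bounded simply connected domain $G\ni0$ there is a univalent
$f\in K_S$ such that $f(\D)\subset G$ and $\partial f(\D)$ is the union of
$\partial G$ and a smooth curve.

\noindent If $\mu$ has no atoms, they are also equivalent to the following one.

$(vi)$ For every compact totally disconnected set $X\subset\C$ there is a
univalent $f\in K_S$ such that $\partial f(\D)$ is a Jordan curve which
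contains $X$ and is smooth off $X$.

\noindent More generally, $(vi)$ holds whenever $\mu_C$ is not concentrated on
a scattered set.
\end{theorem}

By $(iii)$, the images of univalent functions from $K_S$ approximate, up to
translation, every smooth Jordan domain. By $(v)$, boundaries of every
dimension in $[1,2]$ and boundaries of positive area occur for \emph{every}
$S$ satisfying $(ii)$. Together with $(iv)$, this answers the question from
\cite{BBBF}. Applying $(vi)$ to a Cantor set of positive area gives a Jordan
Nevanlinna domain whose boundary, all of which is accessible, has positive
area. We know of no earlier example of this kind for any inner function.

One may ask for more: when does a single model space produce all domains, up
to a homeomorphism of the plane? We answer this for arbitrary inner functions.
If $\Theta=BS_\mu$, where $B$ is a Blaschke product, put
$\Theta_C=BS_{\mu_C}$, and let $\sigma_C(\Theta)\subset\T$ be the union of
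$\supp\mu_C$ and the set of limit points of the zeros of $B$.

\begin{theorem}\label{top}
Let $\Theta=BS_\mu$ be an inner function. The following conditions are
equivalent.

$(i)$ $\sigma_C(\Theta)=\T$, that is, every open arc contains a limit point of
the zeros of $\Theta$ or a Carleson set of positive $\mu$-measure.

$(ii)$ For every bounded simply connected domain $G$ there are a univalent
$f\in K_\Theta$, a homeomorphism $h$ of $\C$ and a constant $c$ such that
$f(\D)=h(G)+c$.

\noindent In this case $h$ can be chosen to fix every point of a given compact
totally disconnected set $X\subset\partial G$. If also $\mu_C\ne0$, then $h$
can in addition be chosen arbitrarily close to the identity, uniformly on $\C$.
\end{theorem}

Taking a measure $\mu$ with a dense set of atoms, we obtain

\begin{corollary}
Every bounded simply connected domain can be mapped onto a Nevanlinna domain
by a homeomorphism of the plane arbitrarily close to the identity.
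\end{corollary}

So there are no topological restrictions on Nevanlinna domains. For instance,
a Nevanlinna domain may be bounded by a pseudo-circle or be one of the lakes
of Wada.

The proofs rest on two analytic facts. After a M\"obius rescaling at a
$\mu_C$-typical point, the model space approximates all of $A^\infty$
(Lemma~\ref{univ}). A suitable sum of conformal mappings onto two touching
domains is again univalent (Lemma~\ref{glue}). M\"obius rescaling and
perturbed Cauchy kernels both appear in \cite{BBBF}. The duality with Bergman
spaces and the smoothing by co-analytic Toeplitz operators are taken from
\cite{DK,LM}, and the estimate \eqref{dyadic} is a dyadic form of one in
\cite{IN}. Growing a domain by thin protrusions goes back to Mazalov's needles
\cite{Maz1,BBF}, and Lemma~\ref{finger} is a model space analogue of the
exposing of boundary points by Forstneri\v c and Wold \cite{FW}.

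\section{Preliminary observations}

Throughout, $\Theta=BS_\mu$. We begin by discarding the measure $\mu_K$.

\begin{lemma}\label{red}
If $f\in K_\Theta$ is univalent, then $f\in K_{\Theta_C}$. In particular, $f$
continues analytically across $\T\setminus\sigma_C(\Theta)$.
\end{lemma}

\begin{proof}
Let $dA$ be area measure and let $L^p_a$ be the Bergman space. By the
Hardy--Littlewood inclusion $H^2\subset L^4_a$, H\"older's inequality and the
change of variable $w=f(z)$,
$$
\int_\D|f'|^{6/5}dA\le
\Big(\int_\C\frac{dA(w)}{(1+|w|)^{8/3}}\Big)^{3/5}
\Big(\int_\D(1+|f|)^4dA\Big)^{2/5}<\infty .
$$
Hence the functional
$u\mapsto\langle u,f\rangle_{H^2}=\pi^{-1}\int_\D u\,\overline{(zf)'}\,dA$ on
$H^\infty$ is continuous in the norm of $L^6_a$. The Korenblum--Roberts theorem
\cite{Kor,Rob} says that if a singular measure vanishes on all Carleson sets,
then the polynomial multiples of its singular inner function are dense in
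$L^p_a$, $1<p<\infty$. Take polynomials $p_n$ with $p_nS_{\mu_K}\to1$ in
$L^6_a$. Then
$\langle z^j\Theta_C,f\rangle=\lim_n\langle z^jp_n\Theta,f\rangle=0$ for
$j\ge0$. The last assertion holds for all elements of $K_{\Theta_C}$; see
\cite{Nik}.
\end{proof}

Let $[f](z,w)=(f(z)-f(w))/(z-w)$, with $[f](z,z)=f'(z)$. We call
$f\in A^\infty$ \emph{regular} if $[f]$ has no zeros on $\cD\times\cD$. This
is an open condition in the $C^1$ norm. The regular functions are the
conformal mappings onto smooth Jordan domains \cite[Chapter~3]{Pom}. Let
$\U_\Theta$ be the set of regular functions in $K_\Theta$.

Put $q_\lambda(z)=1/(1-\overline\lambda z)$, and for $\lambda=r\zeta$ with
$0<r<1$, $\zeta\in\T$, put
$$
\varphi_\lambda(z)=\frac{\overline\zeta z-r}{1-r\overline\zeta z}.
$$
Note that $\varphi_{r\zeta}(\zeta)=1$. If $\lambda\to\zeta\in\T$, then
$\varphi_\lambda\to-1$ in $C^\infty_{\rm loc}(\cD\setminus\{\zeta\})$ and
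$\varphi_\lambda^{-1}\to\zeta$ in $C^\infty_{\rm loc}(\cD\setminus\{-1\})$.

We call $\zeta\in\T$ \emph{universal} for $\Theta$ if there is a sequence
$r_k\to1$ such that every $g\in A^\infty$ is the limit in $A^\infty$ of
functions $g_k$ with $g_k\circ\varphi_{r_k\zeta}\in K_\Theta+\C$.

\begin{lemma}\label{univ}
With respect to $\mu_C$, almost every point is universal. If $\Theta_C$ is
nonconstant, then $\U_\Theta$ contains a function without zeros in $\cD$.
\end{lemma}

\begin{proof}
Let $E$ be a Carleson set with $\nu=\mu|_E\ne0$. By \cite[Theorem~3.3]{TW},
there is an outer function $F\in A^\infty$, $|F|\le1$, vanishing on $E$ with
all its derivatives. The derivatives of $S_\nu$ on $\T\setminus E$ are bounded
by negative powers of $\dist(\cdot,E)$, so
$\overline FS_\nu\in C^\infty(\T)$. Denoting the Riesz projection by $P_+$,
set
$$
e_\lambda=\overline{\big(S_\nu(\lambda)/F(\lambda)\big)}\,
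P_+(\overline FS_\nu q_\lambda),\qquad\lambda\in\D .
$$
For $u\in H^2$ we have
$\langle S_\nu u,e_\lambda\rangle=S_\nu(\lambda)u(\lambda)
=\langle S_\nu u,q_\lambda\rangle$. Also $P_+$ is bounded from $C^{j+1}(\T)$
to $C^j(\T)$. Therefore
\begin{equation}\label{ker}
q_\lambda-e_\lambda\in K_{S_\nu}\subset K_\Theta,\qquad
\|e_\lambda\|_{C^j(\cD)}\le
C_j\Big|\frac{S_\nu(\lambda)}{F(\lambda)}\Big|(1-|\lambda|)^{-j-2}.
\end{equation}

Let $I_n(\zeta)$ be the half-open dyadic arc of measure $2^{-n}$ containing
$\zeta$. Since $E$ is a Carleson set,
\begin{equation}\label{dyadic}
\int\sum_n\frac{2^{-n}}{\nu(I_n(\zeta))}\,d\nu(\zeta)\le
\sum_n m\{\xi\colon\dist(\xi,E)\le2\pi2^{-n}\}<\infty .
\end{equation}
As $\sum1/n=\infty$, it follows that $\limsup_n2^n\nu(I_n(\zeta))/n=\infty$
for $\nu$-a.e.\ $\zeta$. For such $\zeta$, the Poisson integral of $\nu$
satisfies
\begin{equation}\label{big}
P[\nu](r_k\zeta)\Big/\log\frac1{1-r_k}\to\infty
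\end{equation}
along some sequence $r_k=1-2^{-n_k}\to1$.

Next, $w=-\log|F|\in L^1(m)$ and $\nu$ is singular. By the differentiation
theorem for measures, for $\nu$-a.e.\ $\zeta$ we have
$\int_Iw\,dm=o(\nu(I))$ as the arc $I$ centred at $\zeta$ shrinks. The Poisson
kernel is a positive mixture of indicators of such arcs, so
$P[w](r\zeta)\le\eps P[\nu](r\zeta)+C_\eps$ for every $\eps>0$.

Fix $\zeta$ with both properties. Let $\varphi_k=\varphi_{r_k\zeta}$,
$|a|\le1/2$ and $\lambda_k=\varphi_k^{-1}(a)$. Then
$1-|\lambda_k|\ge(1-r_k)/6$, and Harnack's inequality gives, for large $k$,
$$
\log\Big|\frac{S_\nu(\lambda_k)}{F(\lambda_k)}\Big|
\le-\tfrac13P[\nu](r_k\zeta)+3P[w](r_k\zeta)\le-\tfrac14P[\nu](r_k\zeta).
$$
By \eqref{ker} and \eqref{big}, $\|e_{\lambda_k}\|_{C^j}=O((1-r_k)^N)$ for all
$j$ and $N$. Each derivative of $\varphi_k^{-1}$ is bounded by a power of
$(1-r_k)^{-1}$, so $e_{\lambda_k}\circ\varphi_k^{-1}\to0$ in $A^\infty$. Now
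$$
q_a\circ\varphi_k=\frac{1-r_k\overline\zeta z}{1+r_k\overline a}\,q_{\lambda_k}
=\alpha_kq_{\lambda_k}+\mathrm{const}
$$
with bounded $\alpha_k$. Thus the functions
$g_k=q_a-\alpha_ke_{\lambda_k}\circ\varphi_k^{-1}$ tend to $q_a$, and
$g_k\circ\varphi_k\in K_\Theta+\C$. The functions $g$ that can be approximated
in this way form a closed subspace of $A^\infty$. It contains $q_a$ for
$|a|\le1/2$, hence all polynomials, and so it equals $A^\infty$. This proves
the first assertion.

Finally, $|q_\lambda|\ge1/2$ and $|[q_\lambda]|\ge|\lambda|/4$. So
$q_{\lambda_k}-e_{\lambda_k}$ is regular and has no zeros for large $k$. If
$\Theta(\lambda)=0$, we can use $q_\lambda$ instead when $\lambda\ne0$. If the
only zero is $\lambda=0$ and $\mu_C=0$, then $K_{\Theta_C}$ consists of
polynomials of degree less than the multiplicity of this zero. We exclude this
degenerate case from the second assertion; it never occurs below.
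\end{proof}

Curvatures of boundaries are signed so that a disc has positive curvature.

\begin{lemma}\label{glue}
Let $f\in\U_\Theta$, let $g$ be regular, let $\lambda_k\to\zeta\in\T$, and put
$\varphi_k=\varphi_{\lambda_k}$. Assume that

{\rm(a)} $f(\cD)\cap g(\cD)$ consists of the single point $p=f(\zeta)=g(-1)$,
and the sum of the curvatures of the two boundaries at $p$ is positive;

{\rm(b)} there are $g_k\to g$ in $A^\infty$ with
$g_k\circ\varphi_k\in K_\Theta+\C$.

\noindent Then for large $k$ there are $f_k\in\U_\Theta$ such that
$f_k-(f+g\circ\varphi_k-p)\to0$ uniformly on $\cD$ and
\begin{equation}\label{conv}
f_k\to f\ \text{ in }C^\infty_{\rm loc}(\cD\setminus\{\zeta\}),\qquad
f_k\circ\varphi_k^{-1}\to g\ \text{ in }C^\infty_{\rm loc}(\cD\setminus\{-1\}).
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda_k=r_k\zeta_k$. The outer normals $\zeta f'(\zeta)$ and
$-g'(-1)$ at $p$ have opposite directions, so
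$\kappa=g'(-1)/(\zeta f'(\zeta))>0$. Put
$$
\theta_k=\frac{\kappa\zeta_kf'(\zeta_k)}{g_k'(-1)},\qquad
d_k=\theta_k\big(g_k\circ\varphi_k-g_k(-1)\big),\qquad f_k=f+d_k-c_k,
$$
where the constant $c_k$ is chosen so that $d_k-c_k\in K_\Theta$. If
$\Theta(0)=0$, we take $c_k=0$. Otherwise
$c_k=\langle d_k,\Theta\rangle/\overline{\Theta(0)}$, which tends to $0$
because $d_k\to0$ boundedly a.e.\ on $\T$. Since $\theta_k\to1$, the
convergence statements follow. It remains to show that $f_k$ is regular for
large $k$.

Suppose that $[f_k](z_k,w_k)=0$ for infinitely many $k$. Passing to a
subsequence, we may assume that $(z_k,\varphi_k(z_k))$ and
$(w_k,\varphi_k(w_k))$ converge. Their limits lie in
$(\cD\times\{-1\})\cup(\{\zeta\}\times\cD)$. By (a), the map
$(z,z')\mapsto f(z)+g(z')$ is injective on this set. Since
$f_k(z_k)=f_k(w_k)$, the two limits coincide; call them $(z_*,z'_*)$. If
$z_*\ne\zeta$, then \eqref{conv} gives $f'(z_*)=0$. If $z'_*\ne-1$, it gives
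$g'(z'_*)=0$. Both are impossible, so $(z_*,z'_*)=(\zeta,-1)$.

Introduce two coordinates with values in the closed right half-plane:
$$
x=\frac{\zeta_k-z}{\zeta_k+z},\qquad
u=\kappa\frac{1+\varphi_k(z)}{1-\varphi_k(z)},\qquad
xu=t:=\kappa\frac{1-r_k}{1+r_k}>0 .
$$
By the choice of $\theta_k$,
$$
f_k=\mathrm{const}-2\zeta_kf'(\zeta_k)\big(\Phi_k(x)-\Psi_k(u)\big),
$$
where $\Phi_k(x)=x+a_kx^2+\cdots$ comes from $f$, and
$\Psi_k(u)=u+b_ku^2+\cdots$ comes from $g_k$. These functions converge
smoothly near $0$; let $a=\lim a_k$ and $b=\lim b_k$. The two curvatures at
$p$ are the same positive multiple of $-\re a$ and $-\re b$. Hence
$\re(a+b)<0$.

Let $(x,u)$ and $(y,v)$ be the coordinates of $z_k$ and $w_k$. All four
numbers are nonzero and tend to $0$. The equation $[f_k](z_k,w_k)=0$ reads
$[\Phi_k](x,y)+\frac t{xy}[\Psi_k](u,v)=0$, that is,
$$
xy=-tQ,\qquad Q=\frac{[\Psi_k](u,v)}{[\Phi_k](x,y)}
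=1+b(u+v)-a(x+y)+o(|x|+|y|+|u|+|v|).
$$
Thus $x=-vQ$ and $y=-uQ$, with $Q\to1$. Consequently
$Q-1=-(a+b)(x+y)+o(|x|+|y|)$, and
$$
x+v=-v(Q-1)=-(a+b)\,x(x+y)+o\big(|x|(|x|+|y|)\big).
$$
Since $\re x\ge0$, $\re v\ge0$ and $x+v=o(|x|)$, we have $\re x=o(|x|)$. So
$x^2=-|x|^2(1+o(1))$. Also $xy=-tQ=-|x||y|(1+o(1))$. It follows that
$$
x+v=\big(a+b+o(1)\big)\,|x|\,(|x|+|y|).
$$
For large $k$ the real part of the right-hand side is negative, whereas
$\re(x+v)\ge0$. This is a contradiction.
\end{proof}

We say that $f_k$, with $k$ large, is obtained by \emph{attaching} $g(\D)$ to
$f(\D)$. If $U$ and $U'$ are small neighbourhoods of $\zeta$ and $-1$, then
$f_k$ maps $U\cap\varphi_k^{-1}(U')$ into a small neighbourhood of $p$, and
\eqref{conv} controls $f_k$ on the rest of $\cD$. This has two consequences.

\smallskip
(A1) For every neighbourhood $U$ of $\zeta$ in $\cD$, the sets $f_k(U)$ tend
to $f(U)\cup g(\D)$ in the Hausdorff distance.

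(A2) Outside any fixed neighbourhood of $p$, the closed domain $f_k(\cD)$ is a
$C^1$-small perturbation of $f(\cD)\cup g(\cD)$. Every compact subset of
$f(\D)\cup g(\D)$ lies in $f_k(\D)$ for large $k$.
\smallskip

If $\zeta$ is universal, then (b) holds for every $g$, with
$\lambda_k=r_k\zeta$. If $\zeta\in\sigma_C(\Theta)$, then (b) holds, with
suitable $\lambda_k$, for every affine $g$. Indeed, if $\zeta$ is a limit of
zeros $\lambda_k$ of $\Theta$, then $\varphi_{\lambda_k}$ is a linear
combination of $1$ and $q_{\lambda_k}\in K_\Theta$. Otherwise $\zeta$ is a
limit of universal points, and we make a diagonal choice. Thus \emph{discs can
be attached at every point of $\sigma_C(\Theta)$}.

An \emph{exit} of $f\in\U_\Theta$ at $\zeta$ is a smoothly embedded arc which
starts at $f(\zeta)$ transversally to $f(\T)$ and has no other point in
$f(\cD)$. A \emph{cap} at $\zeta$ is the intersection of $\cD$ with a small
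open disc centred at $\zeta$.

\begin{lemma}\label{finger}
Let $f\in\U_\Theta$ have disjoint exits $\beta_j\colon[0,1]\to\C$ at universal
points $\zeta_j$, $1\le j\le M$. Let $0<s<s+\eps<1$, and let $U_j$ be caps at
$\zeta_j$ with disjoint closures and with $\diam f(U_j)<\eps$. Then there is
$\widetilde f\in\U_\Theta$, arbitrarily close to $f$ in
$C^\infty(\cD\setminus\bigcup U_j)$, such that

{\rm(a)} the Hausdorff distance between $\widetilde f(U_j)$ and
$\beta_j([0,s])$ is less than $2\eps$;

{\rm(b)} $\widetilde f$ has disjoint exits
$\widetilde\beta_j\colon[s,1]\to\C$ at $\zeta_j$, with
$|\widetilde\beta_j-\beta_j|<\eps$ on $[s,1]$ and
$\widetilde\beta_j=\beta_j$ on $[s+\eps,1]$.
\end{lemma}

\begin{proof}
Thicken $\beta_1([0,s])$ to a thin smooth Jordan domain $W$. We choose $W$ so
that $\overline W$ meets $f(\cD)$ only at $\beta_1(0)$, with positive sum of
curvatures, meets $\beta_1$ exactly along $\beta_1([0,s])$, and misses the
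other exits. We also require $\partial W$ to be transversal to $\beta_1$ at
$\beta_1(s)$. Let $g$ map $\D$ conformally onto $W$, with $g(-1)=\beta_1(0)$
and $g(1)=\beta_1(s)$, and attach $W$ at $\zeta_1$.

Property (a) for $j=1$ follows from (A1). Since $\varphi_k(\zeta_1)=1$, we have
$f_k(\zeta_1)\to\beta_1(s)$. Let $\omega$ be a smooth function equal to $1$
near $s$ and to $0$ on $[s+\eps,1]$. By (A2), for large $k$ the arc
$\beta_1+(f_k(\zeta_1)-\beta_1(s))\omega$, taken on $[s,1]$, is an exit of
$f_k$. In the same way the other exits become exits of $f_k$ after arbitrarily
small corrections near their initial points. Now repeat the argument for
$j=2,\dots,M$, taking each perturbation small enough to preserve what has been
achieved.
\end{proof}

Two remarks will let us pass to limits.

\smallskip
(L1) If $f_n\in\U_\Theta$ are uniformly bounded and converge locally uniformly
in $\D$ to a nonconstant $f$, then $f$ is univalent by Hurwitz's theorem. Also
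$f\in K_\Theta$, since $K_\Theta$ is weakly closed.

(L2) Let $Y_n$ be complements in $\cD$ of finite unions of caps with disjoint
closures, each $Y_n$ lying in the relative interior of $Y_{n+1}$. Suppose that
in an inductive construction $f_{n+1}\in\U_\Theta$ can be taken arbitrarily
close to $f_n$ in $C^\infty(Y_n)$, and that all $f_n$ omit a closed set $L$ on
$\cD$. Then we can arrange that $|f_{n+1}-f_n|<2^{-n}$ on $Y_n$, and that on
$\bigcup Y_n$ the limit is smooth and injective, has nonvanishing derivative,
and omits $L$. Indeed, the last three properties of $f_n$ on $Y_n$ are stable
under $C^1$-small perturbations, so it suffices to make the later corrections
small enough.

\section{Proof of Theorem~\ref{main}}

If $(ii)$ fails, then $K_{S_C}=\{0\}$, and so $(i)$ fails by Lemma~\ref{red}.
Lemma~\ref{univ} shows that $(ii)$ implies $(iii)$. Each of $(iii)$--$(vi)$
implies $(i)$; for $(iii)$ take $g(z)=z$. It remains to construct the
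functions in $(iv)$--$(vi)$. We assume $(ii)$ from now on.

\medskip\noindent
\textbf{Step 1. Following a curve.} Fix a universal point $\zeta$ and
$f_0\in\U_S$. Let $\gamma\colon[0,\infty)\to\C$ be a curve all of whose
initial arcs are exits of $f_0$ at $\zeta$. Assume that $f_0(\cD)$ and
$\gamma$ lie in a bounded domain $G$ and are disjoint from the limit set $L$
of $\gamma$.

We construct $f_n\in\U_S$ and curves $\gamma_n\colon[n,\infty)\to\C$, with
$\gamma_0=\gamma$, having the following properties. The initial arcs of
$\gamma_n$ are exits of $f_n$ at $\zeta$. Both $f_n(\cD)$ and $\gamma_n$ lie
in $G\setminus L$. Finally, $|\gamma_n-\gamma|<2^{-n}$, and $\gamma_n=\gamma$
on $[n+\frac12,\infty)$.

Given $f_n$ and $\gamma_n$, apply Lemma~\ref{finger} to the exit
$\gamma_n|_{[n,n+2]}$, with the parameter $n+1$ in the role of $s$. Use a cap
$U_n$ of radius less than $2^{-n}$, with $\overline{U_n}\subset U_{n-1}$ if
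$n\ge1$. Take $\eps<2^{-n-1}$ so small that the new image and the new exit
stay in $G\setminus L$ and do not run into $\gamma((n+2,\infty))$. This gives
$f_{n+1}$ and, after continuing the new exit along $\gamma$, the curve
$\gamma_{n+1}$.

By (L1), (L2) and Hurwitz's theorem, the limit $f$ is a univalent function in
$K_S$ with $f(\D)\subset G$. On $\cD\setminus\{\zeta\}$ it is smooth and
injective, has nonvanishing derivative, and omits $L$. We have
$|f-f_{n+1}|\le2^{-n}$ off $U_{n+1}$ and $\diam f_{n+1}(U_{n+1})<2^{-n}$. So,
by Lemma~\ref{finger}(a), the Hausdorff distance between
$f(U_n\setminus U_{n+1})$ and $\gamma([n,n+1])$ is $O(2^{-n})$. Hence the
cluster set of $f$ at $\zeta$ is $L$, and
\begin{equation}\label{bd}
\partial f(\D)=L\cup f(\T\setminus\{\zeta\}).
\end{equation}
Moreover, if $\xi_n$ is the endpoint of the arc $U_n\cap\T$ on a fixed side of
$\zeta$, then
\begin{equation}\label{xi}
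f(\xi_n)=f_n(\zeta)+O(2^{-n})=\gamma(n)+O(2^{-n}).
\end{equation}

\medskip\noindent
\textbf{Step 2. Proof of $(iv)$ and $(v)$.} For $(iv)$, take
$p\notin f_0(\cD)$ and a curve with $\gamma(t)=p+e^{i\pi t}/t$ for large $t$,
and let $G$ be a large disc. Then $L=\{p\}$, so $f$ is continuous and
injective on $\cD$. The points $\xi_n$ tend to $\zeta$ monotonically, and
$\sum|f(\xi_{n+1})-f(\xi_n)|=\infty$ by \eqref{xi}. So $f(\T)$ has infinite
length.

For $(v)$, multiply $f_0$ by a small constant so that $f_0(\cD)\subset G$. Let
$g$ map $\D$ conformally onto $G$, and take a curve with
$\gamma(t)=g((1-1/t)e^{it})$ for large $t$. The accessible points are dense in
$\partial G$, and a path in $G$ ending at such a point is the image of a path
ending at a point of $\T$ \cite[Chapter~2]{Pom}. The latter path crosses the
spiral at arbitrarily large times. Hence $L=\partial G$, and \eqref{bd}
gives~$(v)$.

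\medskip\noindent
\textbf{Step 3. Branching towards $X$.} Assume that $\mu_C$ is not
concentrated on a scattered set; under $(ii)$ this is automatic if $\mu$ has
no atoms. By Lemma~\ref{univ}, there is a nonempty set $\Lambda$ of universal
points which has no isolated points.

Let $X\ne\varnothing$ be compact and totally disconnected. There are finite
families $\mathcal D_n$, $n\ge1$, of Jordan domains with disjoint closures and
diameters less than $2^{-n}$, such that $\mathcal D_n$ covers $X$, every
member meets $X$, and the closure of every $D'\in\mathcal D_{n+1}$ lies in
some $D\in\mathcal D_n$; see \cite[Chapter~13]{Moi}. We call $D'$ a
\emph{child} of $D$. In each $D$ choose a closed smooth Jordan domain $D^*$
containing the closures of all its children.

We construct $f_n\in\U_S$ and points $\zeta_D\in\Lambda$,
$D\in\mathcal D_n$, such that for every $D\in\mathcal D_n$
\begin{equation}\label{inv}
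\begin{gathered}
f_n(\cD)\cap D^*=\varnothing,\\
f_n\text{ has an exit at }\zeta_D\text{ which lies in }D
\text{ and ends in }D^*.
\end{gathered}
\end{equation}
To start, let $f_0$ be a large multiple of the zero-free function from
Lemma~\ref{univ}. Then $f_0(\cD)$ misses a closed disc $D^*$ containing all
members of $\mathcal D_1$. Take any $\zeta_D\in\Lambda$, let $\mathcal D_0$
consist of one sufficiently large disc $D$, and put $U_D=\cD$. The members of
$\mathcal D_1$ are the children of this $D$.

Suppose that \eqref{inv} holds. Let $V_D$ be the component of
$D\setminus f_n(\cD)$ containing $D^*$. It adjoins $f_n(\T)$ along an arc
around $f_n(\zeta_D)$. To the children $D'$ of $D$ assign distinct points
$\zeta_{D'}\in\Lambda\cap U_D$ close to $\zeta_D$. Since $V_D$ is connected,
there are disjoint exits $\beta_{D'}$ at these points, running in $V_D$, such
that $\beta_{D'}$ ends on the boundary of $(D')^*$ and has no other point in
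any of the starred domains of level $n+1$. Choose $s<1$ with
$\beta_{D'}([s,1])\subset D'$ for all $D'\in\mathcal D_{n+1}$.

Apply Lemma~\ref{finger} to all these exits, using caps $U_{D'}$ of radius
less than $2^{-n}$ with $\overline{U_{D'}}\subset U_D$. If $\eps$ is small,
the resulting function $f_{n+1}$ satisfies \eqref{inv} at level $n+1$, and
\begin{equation}\label{nest}
f_{n+1}(U_{D'})\subset D\quad\text{for every child }D'\text{ of }D.
\end{equation}

\medskip\noindent
\textbf{Step 4. Proof of $(vi)$.} The set
$Z=\bigcap_n\bigcup_{D\in\mathcal D_n}U_D$ is a compact subset of $\T$. By
(L1) and (L2), we get a univalent limit $f\in K_S$ which, on
$\cD\setminus Z$, is smooth and injective, has nonvanishing derivative, and
omits $X$.

Let $D'$ be a child of $D\in\mathcal D_n$ and let $z\in U_{D'}\setminus Z$.
Let $j\ge n+1$ be the last level at which $z$ belongs to a cap. Then
$f_j(z)\in D$ by \eqref{nest}, and $|f(z)-f_j(z)|\le2^{-n}$. Hence
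$f(U_{D'}\setminus Z)$ lies within distance $2^{-n}$ of $D$. The points of $Z$
and the points of $X$ are both in one-to-one correspondence with the infinite
chains of successive children. Therefore $f$ extends continuously to $\cD$ and
maps $Z$ bijectively onto $X$. So $f$ is injective on $\cD$, which
proves~$(vi)$. \qed

\section{Proof of Theorem~\ref{top}}

Suppose that $\sigma_C(\Theta)\ne\T$. By Lemma~\ref{red}, every univalent
$f\in K_\Theta$ continues analytically across an arc, so $\partial f(\D)$
contains an arc. The pseudo-circle \cite{Bing} is a continuum which separates
the plane and contains no arc. A bounded component of its complement is a
simply connected domain for which $(ii)$ fails.

From now on $\sigma_C(\Theta)=\T$, so discs can be attached anywhere. For a
homeomorphism $h$ of $\C$, put $\|h\|=\sup_w|h(w)-w|$, and let $\omega_h$ be
its modulus of continuity. The homeomorphisms below, except for the final one,
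are the identity outside a compact set. We need two deformation lemmas.

\begin{lemma}\label{grow}
Let $f\in\U_\Theta$, $\Omega=f(\D)$ and $\tau>0$. There is a closed discrete
set $N\subset\C\setminus\overline\Omega$ with the following property. For
every Jordan domain $\Omega^*\supset\overline\Omega$ with
$\overline{\Omega^*}\cap N=\varnothing$, there are
$\widetilde f\in\U_\Theta$ and a homeomorphism $\psi$ such that
$$
\psi(\Omega^*)=\widetilde f(\D),\qquad\|\psi\|<\tau .
$$
One can take $\widetilde f$ arbitrarily close to $f$ on a given compact subset
of $\D$, and $\psi$ supported in a given neighbourhood of
$\overline{\Omega^*}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the lines of a square grid whose squares have
diameter $d<\frac13\min(\tau,\diam\Omega)$. After a generic translation,
$\Gamma$ is transversal to $\partial\Omega$ and has no vertex on it. Let $N$
consist of the vertices outside $\overline\Omega$, together with one point
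from each component of $\Gamma\setminus\overline\Omega$ that contains no
vertex.

The Riemann mapping of $\Omega^*$ extends to a homeomorphism of the plane. So
an arbitrarily small homeomorphism supported near $\partial\Omega^*$ takes
$\Omega^*$ onto the image of a disc $\{|z|<s\}$, with $s$ close to $1$. By
Sard's theorem we may therefore assume that $\partial\Omega^*$ is smooth and
transversal to $\Gamma$.

The closed annulus $R=\overline{\Omega^*}\setminus\Omega$ contains no vertex
and meets $\Gamma$ in finitely many disjoint segments. By the choice of $N$,
none of them has both ends on $\partial\Omega$. Call a segment \emph{good} if
it joins $\partial\Omega$ to $\partial\Omega^*$, and \emph{bad} if both its
ends are on $\partial\Omega^*$. There are at least two good segments, since
$d<\diam\Omega$. We shall remove the bad segments by finitely many attachments
of discs; $\Omega$ will always denote the current domain.

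For $b\notin\overline\Omega$, let $p$ be a point of $\overline\Omega$ nearest
to $b$. Shrink the disc with centre $b$ and radius $|b-p|$ towards $p$ in the
ratio $3/4$, and call the result $\Delta(b)$. This disc contains $b$ and
satisfies condition (a) of Lemma~\ref{glue}, so it can be attached.

The good segments cut $R$ into quadrilaterals, each having one side on
$\partial\Omega$. Suppose that one of them contains bad segments. Those have
both ends on the opposite side. Hence some bad segment $J$ lies on the
boundary of a component of $R\setminus\Gamma$ that adjoins $\partial\Omega$.
Take an interior point $b^*$ of $J$, and $\rho>0$ such that the closed disc of
radius $2\rho$ about $b^*$ lies in $\Omega^*$ and meets $\Gamma$ only along
$J$. There is a path in $\Omega^*\setminus\Gamma$ from a point of $\Omega$ to
a point within distance $\rho$ of $b^*$. Choose $\delta<\rho$ such that
$3\delta$ is less than the distance from this path to
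$\Gamma\cup\partial\Omega^*$. On the path choose points $b_0,\dots,b_M$, from
its beginning to its end, with $|b_{j+1}-b_j|<\delta$.

Suppose that $\dist(b_j,\Omega)<\delta$, as is the case for $j=0$. If
$\dist(b_{j+1},\Omega)\ge\delta$, attach $\Delta(b_{j+1})$. Its closure lies
in $\Omega^*\setminus\Gamma$. By (A2), the new domain contains $b_{j+1}$, and
the only effect on $\Gamma\cap R$ is a slight shift of the inner ends of the
good segments; transversality is preserved. After $M$ steps we have
$0<\dist(b^*,\Omega)<2\rho$. Now attach $\Delta(b^*)$. Its point of contact is
not on $\Gamma$, and its boundary meets $\Gamma$ transversally, at exactly two
points of $J$. By (A2), the bad segment $J$ is replaced by two good ones, and
the other segments keep their type.

Repeating this, we obtain $\widetilde f\in\U_\Theta$ for which all segments
are good. They cut $R$ into quadrilaterals, each contained in a square of the
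grid. By the Schoenflies theorem, some homeomorphism of the plane identifies
$R$ with $\{1\le|z|\le2\}$ and the good segments with radial segments. In
these coordinates, push $\{|z|<2\}$ onto $\{|z|<1\}$ along the radii by a
homeomorphism supported in a slightly larger annulus. If this annulus is close
enough to $R$, then every point moves by less than $2d$. This gives $\psi$.
\end{proof}

Now fix $G$ and $X$ as in Theorem~\ref{top}. Let $g$ map $\D$ conformally onto
$G$, and put $G_r=g(r\D)$ for $1/2<r<1$.

\begin{lemma}\label{push}
There are numbers $\eta(r)$, tending to $0$ as $r\to1$, with the following
property. For every closed discrete set $N\subset\C\setminus\overline{G_r}$
there is a homeomorphism $\chi$ which is the identity on
$\overline{G_r}\cup X$ and satisfies $\|\chi\|\le\eta(r)$ and
$\chi(G)\cap N=\varnothing$.
\end{lemma}

\begin{proof}
Let $a(r)$ be the area of $g(\{2r-1<|z|<1\})$, so that $a(r)\to0$. Let
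$r<|z|<1$, and consider an arc of angular length $1-|z|$ starting at $z$ on
the circle of radius $|z|$. By the mean value inequality,
$(1-|z|)|g'|\le C\sqrt{a(r)}$ on this arc. By the Cauchy--Schwarz inequality,
some radial segment from this arc to $\T$ has image of length at most
$C\sqrt{a(r)}$. Thus every point of $G\setminus\overline{G_r}$ can be joined
to $\partial G$, outside $\overline{G_r}$, by a path of length less than
$\delta=C_1\sqrt{a(r)}$. Here $C$ and $C_1$ are absolute constants.

Let $N\cap G=\{x_1,\dots,x_M\}$. The set $Y=X\cup(N\setminus G)$ is closed and
totally disconnected. Every nonempty relatively open subset of the continuum
$\partial G$ contains a nondegenerate continuum. So, prolonging the paths
slightly, we can join the points $x_j$ to distinct points
$y_j\in\partial G\setminus Y$ by paths of diameter less than $\delta$ that
avoid $\overline{G_r}$.

Consider the four grids of open squares of side $2\delta$ with vertex sets
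$2\delta\mathbb Z^2+v$, $v\in\{0,\delta\}^2$. The $j$-th path lies in a square
$Q$ of one of these grids; assign $j$ to that grid. A closed totally
disconnected set does not separate a plane domain \cite[Theorem~IV.4]{HW}, so
$x_j$ and $y_j$ lie in the same component of
$Q\setminus(\overline{G_r}\cup Y)$.

The compactly supported homeomorphisms of a plane domain act transitively on
ordered tuples of distinct points of any given length. Hence for each grid
there is a homeomorphism which preserves each of its squares, fixes
$\overline{G_r}\cup Y$ pointwise, and sends $y_j$ to $x_j$ for the indices
assigned to this grid, while fixing $x_j$ and $y_j$ for all other indices. Let
$\chi$ be the composition of these four homeomorphisms. Then
$\|\chi\|\le12\delta=:\eta(r)$. Also $\chi(y_j)=x_j$ and $\chi$ fixes
$N\setminus G$, so $\chi(G)\cap N=\varnothing$.
\end{proof}

We shall construct $f_n\in\U_\Theta$, numbers $r_n\uparrow1$ and
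homeomorphisms $h_n$ such that, with $\eps_n=2^{-n}\eps_0$,
\begin{equation}\label{ind}
h_n(G_{r_n})=f_n(\D),\qquad h_n|_X=\mathrm{id},\qquad
\eta(r_n)+\omega_{h_n}(\eta(r_n))<\eps_n .
\end{equation}
We are free to translate $G$ and $X$ at the outset; this accounts for the
constant $c$.

\medskip\noindent
\textbf{Step 1. The first domain.} By Lemma~\ref{univ},
$\U_\Theta\ne\varnothing$. Scale an element $f_1\in\U_\Theta$ and translate
$G$ so that $f_1(\cD)\subset G$. Take any $r_1$ and a homeomorphism $h_1$,
compactly supported in $G$, which maps $G_{r_1}$ onto $f_1(\D)$. Then
\eqref{ind} holds for $n=1$ if $\eps_0$ is large.

If $\mu_C\ne0$, we can prescribe any $\eps_0>0$. First choose $r_1$ with
$\eta(r_1)<\eps_1/4$. By Lemma~\ref{univ}, there is $f_1\in\U_\Theta$ which,
up to an automorphism of $\D$ and an additive constant, is arbitrarily close
to $g(r_1z)$ in $A^\infty$. After translating $G$, we can therefore take $h_1$
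compactly supported in $G$ with $\|h_1\|<\eps_1/4$. Again \eqref{ind} holds.

\medskip\noindent
\textbf{Step 2. Induction.} Assume \eqref{ind}. The order of the following
choices matters. First choose $\tau<\eps_{n+1}/4$ with
$\omega_{h_n^{-1}}(\tau)<\eps_n$. Let $N$ be the set given by Lemma~\ref{grow}
for $f_n$ and $\tau$. Let $\chi$ be given by Lemma~\ref{push} for $r_n$ and
$h_n^{-1}(N)$, and put $h'=h_n\circ\chi$. Only now choose
$r_{n+1}>\max(r_n,1-1/n)$ so that
$$
\eta(r_{n+1})+\omega_{h'}(\eta(r_{n+1}))<\eps_{n+1}/2 .
$$
The Jordan domain $\Omega^*=h'(G_{r_{n+1}})$ contains
$h'(\overline{G_{r_n}})=f_n(\cD)$. Its closure lies in $h'(G)$, which misses
$N$. So Lemma~\ref{grow} gives $f_{n+1}\in\U_\Theta$ and a homeomorphism
$\psi$, supported in $h'(G)$, with $\psi(\Omega^*)=f_{n+1}(\D)$ and
$\|\psi\|<\tau$. Put $h_{n+1}=\psi\circ h'$.

Since $X=h'(X)$ lies outside $h'(G)$ and
$\omega_{h_{n+1}}\le\omega_{h'}+2\tau$, we get \eqref{ind} for $n+1$.
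Furthermore, everywhere in $\C$,
\begin{equation}\label{cauchy}
\begin{aligned}
|h_{n+1}-h_n|&\le\tau+\omega_{h_n}(\eta(r_n))<2\eps_n,\\
|h_{n+1}^{-1}-h_n^{-1}|&\le\eta(r_n)+\omega_{h_n^{-1}}(\tau)<2\eps_n .
\end{aligned}
\end{equation}
We take $f_{n+1}$ so close to $f_n$ on $\{|z|\le1-1/n\}$ that the sequence
$f_n$ converges locally uniformly to a nonconstant function $f$.

\medskip\noindent
\textbf{Step 3. The limit.} By \eqref{cauchy}, $h_n$ and $h_n^{-1}$ converge
uniformly. So $h=\lim h_n$ is a homeomorphism of $\C$, and it fixes $X$
pointwise. In the case $\mu_C\ne0$ we have $\|h\|<3\eps_0$, which can be made
arbitrarily small. The functions $f_n$ are uniformly bounded, so by (L1) $f$
is a univalent element of $K_\Theta$.

If $w\notin G$, then $f_n$ omits $h_n(w)$, so $f$ omits $h(w)$ by Hurwitz's
theorem. Thus $f(\D)\subset h(G)$. Conversely, let $L\subset h(G)$ be compact.
For large $n$ the sets $h_n^{-1}(L)$ lie in a fixed compact subset of $G$, and
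hence $L\subset f_n(\D)$. So a subsequence of $f_n^{-1}$ converges locally
uniformly in $h(G)$ to an analytic function $u$ with $|u|\le1$ and
$u\circ f=\mathrm{id}$. Then $|u|<1$ and $f\circ u=\mathrm{id}$ on $h(G)$.
Hence $f(\D)=h(G)$. \qed

\section{Final remarks}

The proof of Lemma~\ref{red} works for finitely valent functions as well. So
``univalent'' may be replaced by ``nonconstant and of bounded valence'' in
Theorem~\ref{main}$(i)$. Combining Theorem~\ref{main}$(vi)$ with \cite{CPF},
we also get Jordan curves of positive area on which the polynomials
$p(z)+\overline zq(z)$ are not dense in the continuous functions.

Condition $(vi)$ does need an assumption beyond $(ii)$. If $\supp\mu_C$ is
countable, then by Lemma~\ref{red} the boundary of every Jordan domain
$f(\D)$, with $f\in K_S$ univalent, has $\sigma$-finite length. For singular
inner functions this leaves one case in which we have not decided whether
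$(vi)$ holds: $\mu_C$ is purely atomic, and its atoms form a scattered set
with uncountable closure.

\begin{thebibliography}{99}

\bibitem{BBBF} A.~Baranov, Yu.~Belov, A.~Borichev, K.~Fedorovskiy,
\emph{Univalent functions in model spaces: revisited}, arXiv:1705.05930.

\bibitem{BF} A.~Baranov, K.~Fedorovskiy, \emph{Boundary regularity of
Nevanlinna domains and univalent functions in model subspaces}, Sb. Math.
\textbf{202} (2011), 1723--1740.

\bibitem{BBF} Yu.~Belov, A.~Borichev, K.~Fedorovskiy, \emph{Nevanlinna domains
with large boundaries}, J. Funct. Anal. \textbf{277} (2019); arXiv:1808.07436.

\bibitem{BelF} Yu.~Belov, K.~Fedorovskiy, \emph{Model spaces containing
univalent functions}, Russian Math. Surveys \textbf{73} (2018), 172--174.

\bibitem{Bing} R.~H.~Bing, \emph{Concerning hereditarily indecomposable
continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

\bibitem{CPF} J.~J.~Carmona, P.~Paramonov, K.~Fedorovskiy, \emph{On uniform
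approximation by polyanalytic polynomials and the Dirichlet problem for
bianalytic functions}, Sb. Math. \textbf{193} (2002), 1469--1492.

\bibitem{DK} K.~Dyakonov, D.~Khavinson, \emph{Smooth functions in
star-invariant subspaces}, Contemp. Math. \textbf{393} (2006), 59--66.

\bibitem{Fed} K.~Fedorovskiy, \emph{On some properties and examples of
Nevanlinna domains}, Trudy Mat. Inst. Steklova \textbf{253} (2006), 204--213.

\bibitem{FW} F.~Forstneri\v c, E.~F.~Wold, \emph{Bordered Riemann surfaces in
$\C^2$}, J. Math. Pures Appl. \textbf{91} (2009), 100--114.

\bibitem{HW} W.~Hurewicz, H.~Wallman, \emph{Dimension Theory}, Princeton
University Press, 1941.

\bibitem{IN} O.~Ivrii, A.~Nicolau, \emph{Beurling--Carleson sets, inner
functions and a semi-linear equation}, arXiv:2210.01270.

\bibitem{Kor} B.~Korenblum, \emph{Cyclic elements in some spaces of analytic
functions}, Bull. Amer. Math. Soc. \textbf{5} (1981), 317--318.

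\bibitem{LM} A.~Limani, B.~Malman, \emph{On model spaces and density of
functions smooth on the boundary}, arXiv:2101.01746.

\bibitem{Maz1} M.~Mazalov, \emph{An example of a non-rectifiable Nevanlinna
contour}, St. Petersburg Math. J. \textbf{27} (2016), 625--630.

\bibitem{Maz2} M.~Mazalov, \emph{On Nevanlinna domains with fractal
boundaries}, St. Petersburg Math. J. \textbf{29} (2018), 777--791.

\bibitem{Moi} E.~Moise, \emph{Geometric Topology in Dimensions 2 and 3},
Springer, 1977.

\bibitem{Nik} N.~Nikolski, \emph{Treatise on the Shift Operator}, Springer,
1986.

\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{Rob} J.~Roberts, \emph{Cyclic inner functions in the Bergman spaces
and weak outer functions in $H^p$, $0<p<1$}, Illinois J. Math. \textbf{29}
(1985), 25--38.

\bibitem{TW} B.~A.~Taylor, D.~L.~Williams, \emph{Ideals in rings of analytic
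functions with smooth boundary values}, Canad. J. Math. \textbf{22} (1970),
1266--1283.

\end{thebibliography}

\end{document}
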